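\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{\mathbf{M}}
\begin{document}

\title{Geometric Potential from Dirac Quantization in an Arbitrary Riemannian Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac quantization in a curved space is hindered by an operator-ordering problem
that is present even before a constraint is imposed. For hypersurfaces of flat
space, Lian, Hu and Liu obtained the geometric potential from a set of
ordering-free quantum conditions, and they asked whether such a set exists in
general. We show that it exists for every submanifold $\Sigma$ of every
Riemannian manifold, when the conditions are imposed point by point in local
inertial frames. It forces the potential $\hbar^2(R_\Sigma-K)/8\mu$, up to a
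constant, where $R_\Sigma$ is the scalar curvature and $K$ is the squared norm
of the second fundamental form. With no constraint this fixes the curvature
coupling to be $\hbar^2R/8\mu$. On a hypersurface it gives exactly the
thin-layer limit of that Hamiltonian, including the ambient Ricci term. The
frames can be chosen independently of the constraint for curves and
hypersurfaces. For the intermediate dimensions this is possible if and only if
the ambient space is locally conformally flat or locally symmetric.
\end{abstract}

\maketitle

\section{Introduction}

Curvature enters the Hamiltonian of a free quantum particle in two ways. The
first goes back to DeWitt \cite{dewitt}: on a Riemannian manifold, a multiple of
$\hbar^2R/\mu$ may be added to the Laplace--Beltrami kinetic energy. The
multiple depends on the prescription. In normal coordinates, three common
orderings give $1/12$, $1/8$ and $1/6$ \cite{tagirov}. The second is the
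geometric potential of Jensen and Koppe \cite{jk} and da Costa \cite{dacosta}.
It arises in the confining potential formalism (CPF), where the particle is
squeezed onto a submanifold. The CPF has long been available in curved ambient
spaces \cite{dmo,mitchell,wt}, which occur for instance as the internal spaces
of molecules. The potential then contains the ambient curvature as well. Destri,
Maraner and Onofri \cite{dmo} used the CPF in codimension one to argue for a
preferred free Hamiltonian on a curved manifold.

Dirac quantization \cite{dirac} of the constrained motion is ambiguous
\cite{golovnev,abe}. Lian, Hu and Liu \cite{lhl} removed the ambiguity for
hypersurfaces of $\mathbb R^N$. They quantized only the statement that the force
has no tangential part, and they recovered the potential of the CPF. Later work
treats the force operator, space curves, spin and gauge potentials \cite{later}.
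As far as we know, all of it assumes a flat ambient space. The assumption
matters, because the argument uses Cartesian momenta, which are conserved in the
absence of the constraint. A general curved space has no such momenta, and the
equation of motion acquires a term quadratic in $p$ that has to be ordered.
Reference \cite{lhl} closes by asking whether an ordering-free section of the
quantum conditions exists in general, and notes that one would settle the
ordering problem described by Lee \cite{lee}.

We answer this question for a free scalar particle with an arbitrary Riemannian
configuration space and arbitrary holonomic constraints. Cartesian translations
are replaced by approximate Killing fields of the kind used by Dixon and Harte
for extended bodies \cite{dixon,harte}, with a cubic correction that removes the
ordering problem. Our key finding is that the resulting conditions determine
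both curvature terms at once, in agreement with the CPF. The number $1/8$ and
the CPF formula are known. What is new is their derivation from ordering-free
conditions, together with the existence criterion for those conditions.

\section{Dirac brackets and quantization conditions}

Let $Q$ be a connected Riemannian manifold of dimension $N$, with metric
$g=\la\,,\ra$ and connection $\nabla$. Our conventions are
$R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and $R(u,v,w,z)=\la R(u,v)w,z\ra$.
A particle of mass $\mu$ moves on a connected submanifold $\Sigma$ of dimension
$d$, where $1\le d\le N$. The case $d=N$ is unconstrained motion. All data are
smooth.

The indices $a,b,c$ refer to an orthonormal frame $e_a$ of $T\Sigma$. As an
argument of a tensor, $a$ stands for $e_a$, and repeated indices are summed.
The operators $\dv$ and $\Delta$ are those of $\Sigma$. Let $P$ be the
projection onto $T\Sigma$, let $B(u,v)=(\nabla_uv)^\perp$, and put
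\begin{equation}
\M=B_{aa},\qquad K=\la B_{ab},B_{ab}\ra,\qquad
S_{ac}=\la B_{ab},B_{bc}\ra,\qquad \tau=R(a,b,b,a).
\end{equation}
The scalar curvatures are $R_Q$ and $R_\Sigma$. The Gauss equation gives
$R_\Sigma=\tau+|\M|^2-K$.

The constraints $x\in\Sigma$, $p\in T\Sigma$ are of second class, and their
Dirac bracket is the Poisson bracket of $T^*\Sigma$. For a vector field $X$ on
$Q$ put $p_X=\la X,p\ra$. With $H=p^2/2\mu$ and functions $f,f'$ of position,
\begin{gather}
[f,f']_D=0,\qquad [f,p_X]_D=(PX)f,\qquad [f,H]_D=p_{\nabla f}/\mu,\label{kin}\\
\mu[p_X,H]_D=E_X(p,p)+\la X,B(p,p)\ra,\qquad
E_X(u,v)=\tfrac12\big(\la\nabla_uX,v\ra+\la\nabla_vX,u\ra\big).\label{dyn}
\end{gather}
Equation (\ref{dyn}) follows by differentiating $\la X,p\ra$ along a geodesic of
$\Sigma$. Let $X_1,\dots,X_N$ be a local frame of $TQ$, let $X^i$ be the
metrically dual frame, and write $p_i=p_{X_i}$. For each field $T=T^iX_i$
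tangent to $\Sigma$, Eq.~(\ref{dyn}) gives
\begin{equation}
T^i\big([p_i,H]_D-E_{X_i}(p,p)/\mu\big)=0.\label{dal}
\end{equation}
This is the absence of tangential force.

On scalar wave functions in $L^2(\Sigma)$ we use the geometric momentum, as in
Ref.~\cite{lhl}:
\begin{equation}
p_X=-i\hbar\big(PX+\tfrac12\dv PX\big),\qquad
H=-\frac{\hbar^2}{2\mu}\Delta+V.\label{ops}
\end{equation}
These operators satisfy the commutator form of (\ref{kin}). The form of $H$ is
forced by $[f,H]=i\hbar p_{\nabla f}/\mu$, since the difference of two solutions
commutes with every $f$. The real function $V$ is to be determined.

Write $E=E_X$ and $E^{jk}=E(X^j,X^k)$. The three factors of $E(p,p)$ can be
arranged as
\begin{equation}
E^{jk}p_jp_k,\qquad p_jE^{jk}p_k,\qquad p_jp_kE^{jk}.\label{three}
\end{equation}
For real $\theta$ we define a Hermitian ordering and the corresponding force,
\begin{equation}
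O_\theta(X)=(1-2\theta)\,p_jE^{jk}p_k+\theta\big(E^{jk}p_jp_k+p_jp_kE^{jk}\big),
\qquad F_X=\frac{[p_X,H]}{i\hbar}-\frac{O_\theta(X)}{\mu}.
\end{equation}
Weyl ordering is $\theta=1/4$.

A frame in curved space can be Cartesian only at a point, so we impose
(\ref{dal}) point by point. Fix $q\in\Sigma$, and write $A\doteq A'$ when
$(A\psi)(q)=(A'\psi)(q)$ for all smooth $\psi$. We call a frame
\begin{itemize}
\item \emph{nonrotating} at $q$ if it is orthonormal at $q$ and
$\nabla X_i(q)=0$;
\item \emph{inertial} at $q$ if it is nonrotating and $\nabla E_{X_i}(q)=0$, so
that Killing's equation holds through first order;
\item \emph{ordering-free on $\Sigma$} at $q$ if it is nonrotating and, for each
$X=X_i$, the three operators (\ref{three}) agree in the sense of $\doteq$.
\end{itemize}

The \emph{test fields} are $T=PX$, where $X$ is a constant linear combination of
the $X_i$ with $X(q)\in T_q\Sigma$. On a hypersurface with unit normal $n$ one
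may instead take $T=n_iX_j-n_jX_i$, where $n_i=\la n,X_i\ra$. With
$A\circ A'=(AA'+A'A)/2$, the quantum form of (\ref{dal}) is
\begin{equation}
T^i\circ F_{X_i}\doteq0\quad\text{for all test fields }T.\label{general}
\end{equation}
Since $E(q)=0$, the first operator in (\ref{three}) is $\doteq0$. In an
ordering-free frame all three are therefore $\doteq0$, and (\ref{general})
becomes
\begin{equation}
T^i\circ[p_i,H]\doteq0.\label{free}
\end{equation}
For a hypersurface this reads $n_i\circ[p_j,H]-n_j\circ[p_i,H]\doteq0$. In
$\mathbb R^N$ the Cartesian frame serves at every point, and we recover the
condition of Ref.~\cite{lhl}. For $d=N$ it reads $[p_i,H]\doteq0$.

\subsection{Existence of the ordering-free section}

Let $C$ be the Weyl tensor of $Q$, taken to be zero for $N\le3$. Our first
finding is the following.

\medskip\noindent\textbf{Theorem 1.} \emph{(i) For every $Q$, $\Sigma$ and
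$q\in\Sigma$, there is an inertial frame at $q$ that is ordering-free on
$\Sigma$.}

\emph{(ii) A single frame that is ordering-free at $q$ on all $d$-dimensional
submanifolds through $q$ exists if and only if $d\in\{1,N-1,N\}$ or
$\nabla C(q)=0$. For $d<N$ every such frame is inertial.}

\emph{(iii) For $2\le d\le N-2$, frames as in (ii) exist at all points if and
only if $Q$ is locally conformally flat or locally symmetric.}

\medskip\noindent\textit{Proof:} In all proofs $\hbar=\mu=1$, and the $e_a$ are
chosen so that $\nabla_ae_b=B_{ab}$ at $q$. Let the frame be nonrotating, let
$X$ be a constant linear combination of its members, and put $\xi=X(q)$ and
$Y_j=PX_j$. A semicolon denotes covariant derivatives in $Q$. Because $E(q)=0$,
the tensor $E_{ij;kl}(q)$ is symmetric in $k,l$.

\emph{Step 1: the ordering terms.} Define a field $Z$ along $\Sigma$ by
$\la Z,w\ra=(\nabla_aE)(a,w)$. We have $Y_j\otimes X^j=e_a\otimes e_a$, and both
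$E$ and $\nabla X^j$ vanish at $q$. Hence $Y_jE^{jk}-\la Z,X^k\ra$ vanishes to
second order at $q$. One more derivative gives
\begin{equation}
\Theta:=Y_jY_kE^{jk}(q)=E_{ab;ab}+I_1+I_2,\qquad
I_1=(\nabla_aE)(b,B_{ab}),\quad I_2=(\nabla_{B_{ab}}E)(a,b).\label{Theta}
\end{equation}
Since $\dv Y_k(q)=\la\M,X_k\ra$, we also have
\begin{equation}
p_jE^{jk}p_k\doteq-PZ-\tfrac12\la Z,\M\ra,\qquad
E^{jk}p_jp_k-2p_jE^{jk}p_k+p_jp_kE^{jk}=[p_j,[p_k,E^{jk}]]\doteq-\Theta.
\label{ord}
\end{equation}
So the frame is ordering-free on $\Sigma$ exactly when each of its members
satisfies, at $q$,
\begin{equation}
PZ=0,\qquad\la Z,\M\ra=0,\qquad\Theta=0.\label{crit}
\end{equation}
For an inertial frame this reduces to $E_{ab;ab}=0$.

\emph{Step 2: two curvature identities.} The Ricci identity and the first
Bianchi identity give the standard formula
\begin{equation}
\la\nabla^2_{u,v}X,w\ra=R(u,X,v,w)+(\nabla_uE)(v,w)+(\nabla_vE)(u,w)
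-(\nabla_wE)(u,v).\label{second}
\end{equation}
Next, the flow of $X$ varies the metric by $k=2E$. It varies the curvature
tensor by its Lie derivative, which equals $\nabla_\xi R$ at $q$. Where $k$
vanishes, the first variation of $R(u,v,v,u)$ is
$k_{uv;uv}-\frac12k_{uu;vv}-\frac12k_{vv;uu}$. Therefore
\begin{equation}
\beta(\xi):=(\nabla_\xi R)(a,b,b,a)=2(E_{ab;ab}-E_{aa;bb}).\label{beta}
\end{equation}
Let $W$ be the total symmetrization of $E_{ij;kl}(q)$. Then
$3W_{aabb}=E_{aa;bb}+2E_{ab;ab}$, and (\ref{beta}) gives
\begin{equation}
E_{ab;ab}=W_{aabb}+\tfrac16\beta(\xi).\label{EW}
\end{equation}

\emph{Step 3: construction.} Given $\xi$ and a totally symmetric tensor $W$, let
$X(\exp_qy)$ be the radial parallel transport of
\begin{equation}
\xi+\tfrac12R(y,\xi)y+\tfrac16W(y,y,y,\cdot)^\sharp.\label{frame}
\end{equation}
At $q$ we have $\nabla X=0$ and $\nabla^2_{u,u}X=R(u,\xi)u$. By polarization,
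the sum of the three $\nabla E$ terms in (\ref{second}) vanishes. Symmetrizing
it in $v,w$ gives $\nabla E(q)=0$. Moreover
$(\nabla^2_{u,u}E)(u,u)=\la\nabla^3_{u,u,u}X,u\ra=W(u,u,u,u)$. Letting $\xi$ run
through an orthonormal basis, we obtain an inertial frame in which the tensor
$W$ of each member is prescribed at will.

Take $W(y,y,y,y)=6|y|^2h(y,y)$ with $h$ symmetric, so that
$W_{aabb}=2(d+2)h_{aa}$. The choice $h=-\beta(\xi)g/[12d(d+2)]$ makes (\ref{EW})
vanish. This proves (i).

For a choice that does not depend on $\Sigma$, let $L$ be the Schouten tensor
of $Q$, with $L=R_Qg/4$ for $N\le2$. For orthonormal $u,v$ one has
$R(u,v,v,u)=C(u,v,v,u)+L(u,u)+L(v,v)$, and so
\begin{equation}
\beta(\xi)=(\nabla_\xi C)(a,b,b,a)+2(d-1)(\nabla_\xi L)_{aa}.\label{split}
\end{equation}
With $h=-(d-1)\nabla_\xi L/[6(d+2)]$ we get
$E_{ab;ab}=\frac16(\nabla_\xi C)(a,b,b,a)$ on every $d$-plane. This is zero if
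$\nabla C(q)=0$ or $d=1$. It is also zero for $d=N-1$ and $d=N$, because
$\nabla_\xi C$ is trace-free. This proves sufficiency in (ii).

\emph{Step 4: necessity.} Let $d<N$, and let a frame be ordering-free on all
$d$-dimensional submanifolds through $q$. The vector $Z(q)$ depends only on the
tangent plane, while $\M(q)$ can be any normal vector. So (\ref{crit}) gives
$Z(q)=0$ for every $d$-plane. The orthogonal projections of rank $d$ span the
symmetric tensors, whence $(\nabla_uE)(u,w)=0$ for all $u,w$. Thus
$(\nabla_uE)(v,w)$ is antisymmetric in $u,v$ and symmetric in $v,w$. It must
vanish, and the frame is inertial.

Now let $2\le d\le N-2$ and put $G=\nabla_\xi C$. By (\ref{EW}) and
(\ref{split}), there is a totally symmetric $W'$ with
\begin{equation}
G(a,b,b,a)=W'_{aabb}\quad\text{on every $d$-plane.}\label{GW}
\end{equation}
Choose $d+2$ orthonormal vectors, the first four being $u_1,\dots,u_4$. Let
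$(ij)$ denote Eq.~(\ref{GW}) on the span of $u_i,u_j$ and the last $d-2$
vectors. Define a bilinear form on symmetric tensors by
$\Gamma(u^2,v^2)=G(u,v,v,u)-W'(u,u,v,v)$. The combination
$(12)+(34)-(13)-(24)$ gives
\[
\Gamma(u_1^2-u_4^2,\;u_2^2-u_3^2)=0.
\]
The two arguments are the real parts of $z^2$ and $w^2$, where $z=u_1+iu_4$ and
$w=u_2+iu_3$. Multiplying $z$ or $w$ by $e^{i\pi/4}$ gives the same identity
with imaginary parts. Hence $G(z,w,w,z)=W'(z,z,w,w)$.

The three pairs
\[
(z,w),\qquad (z+w,\,w-z)/\sqrt2,\qquad (z+iw,\,w+iz)/\sqrt2
\]
are unitarily related, so all of them come from orthonormal four-frames. They
have the same exterior product. Their symmetric products are $zw$,
$(w^2-z^2)/2$ and $i(z^2+w^2)/2$, and the squares of these add up to zero.
Adding the three identities gives $G(z,w,w,z)=0$. The same holds with $\bar w$
in place of $w$. Adding the real parts, we find
\[
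G_{12}+G_{34}=G_{13}+G_{24},\qquad G_{ij}:=G(u_i,u_j,u_j,u_i)\quad\text{(no sum)},
\]
for all orthonormal four-frames. This is the familiar criterion for a vanishing
Weyl part \cite{kulkarni}, and we can finish directly. In an orthonormal basis,
sum $G_{12}+G_{lm}=G_{1l}+G_{2m}$ over distinct $l,m\ge3$ and use
$\sum_jG_{ij}=0$. The result is $(N-1)(N-2)G_{12}=0$. All sectional values of
$G$ vanish, so $G=0$. This proves (ii).

Part (iii) follows from a theorem of Derdzi\'nski and Roter \cite{dr}: a
connected Riemannian manifold of dimension at least four with $\nabla C=0$ is
locally conformally flat or locally symmetric. The converse is immediate.
\textit{Q.E.D.}

\subsection{The geometric potential}

Our second finding, and the main one, is that the choice among the frames of
Theorem 1 has no effect on the Hamiltonian.

\medskip\noindent\textbf{Theorem 2.} \emph{At each $q\in\Sigma$ choose any
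inertial frame that is ordering-free on $\Sigma$. No continuity in $q$ is
required. Then (\ref{free}) holds at every point if and only if
$V=V_G+\mathrm{const}$, where}
\begin{equation}
V_G=\frac{\hbar^2}{8\mu}\,(R_\Sigma-K)
=\frac{\hbar^2}{8\mu}\,\big(|\M|^2-2K+\tau\big).\label{VG}
\end{equation}
\emph{In particular,}
\begin{align}
V_G&=\frac{\hbar^2}{8\mu}R_Q&&(d=N),\label{VQ}\\
V_G&=\frac{\hbar^2}{8\mu}|\M|^2-\frac{\hbar^2}{4\mu}K
-\frac{\hbar^2}{4\mu}\Ric(n,n)+\frac{\hbar^2}{8\mu}R_Q&&(d=N-1).\label{Vhyp}
\end{align}

\noindent The result of Ref.~\cite{lhl} is the case $Q=\mathbb R^N$ of
(\ref{Vhyp}).

\medskip\noindent\textit{Proof:} We prove a formula valid for every nonrotating
frame and every $\theta$. Let $T$ be a test field, and put $v=T(q)$ and
$X=T^i(q)X_i$. We claim that $T^i\circ F_{X_i}$ is multiplication by a function,
whose value at $q$ is
\begin{equation}
(T^i\circ F_{X_i})(q)=v(V_G-V)+\big(\theta-\tfrac14\big)\Theta
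+\tfrac14(I_1-I_2).\label{master}
\end{equation}
Here $\Theta,I_1,I_2$ belong to $X$. Under the hypotheses of the theorem they
all vanish. The vectors $v$ span $T_q\Sigma$, so (\ref{free}) is then
equivalent to $dV=dV_G$ at $q$. It remains to prove (\ref{master}).

\emph{Step 1: the force operator.} A real, formally symmetric operator $A$ of
order at most two has the form $-\dv(k\nabla\,\cdot\,)+A1$, where the symmetric
tensor $k$ is its principal symbol. For a real function $f$ it follows that
\begin{equation}
f\circ A=-\dv(fk\nabla\,\cdot\,)+f\,A1-\tfrac12\dv(k\nabla f).\label{jordan}
\end{equation}
Put $Y=PX$. The operator $i[H,p_X]=[H,Y+\frac12\dv Y]$ is of this type. Its
symbol is the symmetrized derivative of $Y$ on $\Sigma$, namely
$E_{ab}+\la B_{ab},X\ra$. Applied to $1$ it gives $-\frac14\Delta\dv Y-YV$,
where $\dv Y=E_{aa}+\la\M,X\ra$. The operator $O_\theta(X)$ is of the same type,
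with symbol $E_{ab}$. Hence
\[
F_X=-\dv\big(\la B,X\ra\nabla\,\cdot\,\big)+w_X,
\]
and by (\ref{ord}),
\[
w_X(q)=-\tfrac14\Delta\big(E_{aa}+\la\M,X\ra\big)-vV+\tfrac12\la Z,\M\ra
+\theta\Theta .
\]
We use $\nabla_bP=B_{ab}\otimes e_a+e_a\otimes B_{ab}$ and (\ref{second}), and
write $\Delta\M=\nabla_a\nabla_a\M$. At $q$,
\begin{align*}
\Delta E_{aa}&=E_{aa;bb}+(\nabla_\M E)_{aa}+4I_1,\\
\Delta\la\M,X\ra&=\la\Delta\M,v\ra+R(a,v,a,\M)+2\la Z,\M\ra-(\nabla_\M E)_{aa}.
\end{align*}
Therefore
\begin{equation}
w_X(q)=-\tfrac14\la\Delta\M,v\ra-\tfrac14R(a,v,a,\M)-\tfrac14E_{aa;bb}-I_1
+\theta\Theta-vV.\label{w}
\end{equation}

\emph{Step 2: the tangential part.} Since $\la B,T\ra=0$, Eq.~(\ref{jordan})
shows that $T^i\circ F_{X_i}$ is the function $T^iw_{X_i}-\frac12\dv U$, where
\[
U_a=\la B_{ab},X_i\ra\,e_b(T^i)=(ST)_a-T^i\la B_{ab},\nabla_bX_i\ra .
\]
Put
\begin{equation}
\alpha(v)=R(a,v,b,B_{ab}).\label{alpha}
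\end{equation}
By (\ref{second}), $\dv U=\dv(ST)-\alpha(v)-2I_1+I_2$ at $q$.

Both kinds of test field satisfy $S_{ab}\la\nabla_aT,e_b\ra=0$ at $q$. For
$T=PX$ this holds because $\la\nabla_aT,e_b\ra=\la B_{ab},v\ra=0$. On a
hypersurface write $B=An$, so that $S=A^2$. For $T=n_iX_j-n_jX_i$ the expression
equals $\la A^3PX_j,PX_i\ra-\la A^3PX_i,PX_j\ra=0$. Thus $\dv(ST)=(\dv S)(v)$ at
$q$. With (\ref{w}) we obtain
\begin{gather}
(T^i\circ F_{X_i})(q)=\Lambda-\tfrac14E_{aa;bb}-\tfrac12I_2+\theta\Theta-vV,
\label{mid}\\
\Lambda=-\tfrac12(\dv S)(v)-\tfrac14\la\Delta\M,v\ra-\tfrac14R(a,v,a,\M)
+\tfrac12\alpha(v).\nonumber
\end{gather}

\emph{Step 3: the Codazzi equation.} This equation is
$(\nabla_aB)_{bc}-(\nabla_bB)_{ac}=(R(a,b)e_c)^\perp$, where $B$ is
differentiated with the induced and normal connections. Its trace is
$(\nabla_aB)_{ab}=(\nabla_b\M)^\perp+\rho_b$, with $\rho_b=(R(a,b)e_a)^\perp$.
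The two together give
\[
(\dv S)(v)=\la\nabla_b\M+\rho_b,B(b,v)\ra+\tfrac12vK+\alpha(v).
\]
Differentiating $\la\nabla_a\M,e_c\ra=-\la\M,B_{ac}\ra$ along $e_a$ gives
\[
\la\Delta\M,v\ra=-2\la\nabla_b\M,B(b,v)\ra-\tfrac12v|\M|^2-R(a,v,a,\M).
\]
When these are inserted in $\Lambda$, the terms containing $\nabla_b\M$,
$\alpha$ and $R(a,v,a,\M)$ cancel. What is left is
\[
\Lambda=v\big(\tfrac18|\M|^2-\tfrac14K\big)-\tfrac12\la\rho_b,B(b,v)\ra .
\]
Differentiating $\tau=R(a,b,b,a)$ along $v$ gives
$v\tau=\beta(v)-4\la\rho_b,B(b,v)\ra$. Hence
\[
\Lambda=vV_G-\tfrac18\beta(v).
\]
Finally, (\ref{beta}) and (\ref{Theta}) give
$-\frac14E_{aa;bb}=\frac18\beta(v)-\frac14(\Theta-I_1-I_2)$. Substituting the
last two equations in (\ref{mid}) yields (\ref{master}). \textit{Q.E.D.}

\medskip
Formula (\ref{master}) also shows that Weyl ordering gives $V_G$ in every
inertial frame, whether or not it is ordering-free. So when Theorem 1(ii)
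excludes an ordering-free frame common to all constraints, the frame
(\ref{frame}) with $W=0$ and $\theta=1/4$ is still a common rule, and it leads
to the same potential.

\subsection{Other frames and orderings}

One might keep a more familiar frame and simply pick an ordering. Consider the
nonrotating frames that satisfy, at the base point,
\begin{equation}
\nabla^2_{u,u}X_i=s\,R(u,X_i)u,\qquad W=0,\label{family}
\end{equation}
for a real number $s$. They include the gradients of normal coordinates
($s=-1/3$), the radially parallel frame ($s=0$), the coordinate fields of normal
coordinates ($s=1/3$), and the Jacobi fields of Refs.~\cite{dixon,harte}
($s=1$). In each of these cases $W=0$ because $\la X_i,\dot\gamma\ra$ is constant
along radial geodesics $\gamma$. By the \emph{rule} $(s,\theta)$ we mean
condition (\ref{general}), imposed at every point with a frame (\ref{family})
and the ordering $\theta$. Our third finding is that solvability alone selects
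the potential (\ref{VG}) from these rules.

\medskip\noindent\textbf{Theorem 3.} \emph{For $d=N$ the rule $(s,\theta)$ gives
$V=(1+2\theta)\hbar^2R_Q/12\mu+\mathrm{const}$. Suppose now that $N\ge3$, and
that $(\nabla_v\Ric)(u,n)\ne0$ for some orthonormal vectors $u,v,n$ at some
point of $Q$. Then the rule has a solution $V$ on every hypersurface of $Q$ if
and only if $(s,\theta)=(1,1/4)$. In that case $V=V_G+\mathrm{const}$.}

\medskip\noindent\textit{Proof:} Equations (\ref{second}) and (\ref{family})
give
\[
(\nabla_uE)(v,w)=\tfrac14(s-1)\big[R(v,\xi,u,w)+R(w,\xi,u,v)\big].
\]
Hence $I_1=(s-1)\alpha/4$ and $I_2=-(s-1)\alpha/2$. By (\ref{EW}),
$E_{ab;ab}=\beta/6$. Formula (\ref{master}) turns the rule into
\begin{equation}
d(V-V_G)=\lambda\beta+\kappa\alpha,\qquad
\lambda=\frac{4\theta-1}{24},\qquad\kappa=\frac{(s-1)(1-\theta)}{4}.\label{anom}
\end{equation}
For $d=N$ we have $\alpha=0$ and $\beta=dR_Q$, which proves the first assertion.
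For $(s,\theta)=(1,1/4)$ the right side of (\ref{anom}) vanishes.

Conversely, solvability requires the one-form $\lambda\beta+\kappa\alpha$ to be
closed on every hypersurface. Take orthonormal $u,v,n$ at any point $q$. In
normal coordinates consider the graph
\[
\la y,n\ra=\tfrac12c_2\la y,u\ra^2+\tfrac16c_3\la y,u\ra^3 .
\]
At $q$ its shape operator is $A=c_2\,u\otimes u$, and $c_3$ enters $\nabla A$
only through the term $c_3\,u\otimes u\otimes u$. So $d\beta(u,v)$ is
independent of $c_3$, while the coefficient of $c_3$ in $d\alpha(u,v)$ is
$R(u,v,u,n)$. If $\kappa\ne0$, this component vanishes for all orthonormal
triples. Then any two planes that share a line have the same sectional
curvature. By Schur's lemma $Q$ has constant curvature, contrary to the
hypothesis. Thus $\kappa=0$.

On a hypersurface, $\beta(v)=vR_Q-2(\nabla_v\Ric)(n,n)$. At $q$ we have
$\nabla_un=-c_2u$ and $\nabla_vn=0$. So the coefficient of $c_2$ in
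$d\beta(u,v)$ is $4(\nabla_v\Ric)(u,n)$, and the hypothesis forces $\lambda=0$.
Hence $\theta=1/4$, and $\kappa=0$ gives $s=1$. \textit{Q.E.D.}

\medskip
For $\theta=0,1/4,1/2$ the unconstrained couplings are $1/12,1/8,1/6$. They
match the values that Tagirov \cite{tagirov} obtained by ordering the
Hamiltonian itself. Unconstrained motion does not discriminate among these
rules. Under the hypothesis of Theorem 3, however, each rule that gives $1/12$
or $1/6$ admits no Hamiltonian at all on some hypersurface.

\subsection{Comparison with the confining potential formalism}

Let $\Sigma$ be compact and without boundary, with $d<N$. Confine the
Hamiltonian given by (\ref{ops}) and (\ref{VQ}) to the tube of radius
$\epsilon$ about $\Sigma$, using Dirichlet conditions. Let $\mathcal E_j$ denote
the $j$th eigenvalue. Then, for each fixed $j$,
\begin{equation}
\mathcal E_j(\text{tube})=\frac{\hbar^2\nu}{2\mu\epsilon^2}
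+\mathcal E_j\Big(-\frac{\hbar^2}{2\mu}\Delta+V_G+\frac{\hbar^2}{24\mu}R_\perp\Big)
+O(\epsilon).\label{cpf}
\end{equation}
Here $\nu$ is the lowest Dirichlet eigenvalue of the unit ball in
$\mathbb R^{N-d}$, and $R_\perp=R(n_l,n_m,n_m,n_l)$, where $n_l$ now denotes an
orthonormal normal frame. This is the known CPF limit \cite{mitchell,wt} with
the term (\ref{VQ}) added. We include the derivation to fix the conventions.

\medskip\noindent\textit{Proof:} Identify the tube with the disc bundle
$r=|y|<\epsilon$ in the normal bundle. Let $g_0$ be the metric defined there by
the normal connection, and let $J$ be the volume density of $g$ relative to
$g_0$. The Fermi expansion \cite{gray} is
\[
\log J=-\la\M,y\ra-\tfrac12\la B_{ab},y\ra\la B_{ab},y\ra-\tfrac12R(a,y,y,a)
-\tfrac16R(n_l,y,y,n_l)+O(r^3).
\]
Since $R_Q=\tau+2R(a,n_l,n_l,a)+R_\perp$, on $\Sigma$ we have
\[
\tfrac12J^{-1/2}\Delta_{g_0}J^{1/2}+\tfrac18R_Q=V_G+\tfrac1{24}R_\perp=:V_0 .
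\]
By the Gauss lemma, each of $g$ and $g_0$ is $dr^2$ plus a metric on the level
sets of $r$. These level metrics agree up to a factor $1+O(\epsilon)$. Put
$\psi=J^{-1/2}\phi$, and let $d'$ be the differential along the level sets. For
some constant $c$, the energy form lies between the two forms
\[
\int\Big[\tfrac12|\partial_r\phi|^2+\tfrac12(1\pm c\epsilon)|d'\phi|_{g_0}^2
+(V_0\pm c\epsilon)|\phi|^2\Big]\,d\mathrm{vol}_{g_0}.
\]
Both are reduced by averaging over the normal spheres. On fibrewise radial
functions the variables separate, and the low eigenvalues are those in
(\ref{cpf}). On the orthogonal complement the forms are bounded below by
$(1-c\epsilon)\nu'/2\epsilon^2-O(1)$, where $\nu'>\nu$ is the next eigenvalue of
the ball. The min--max principle gives (\ref{cpf}). \textit{Q.E.D.}

\medskip
For a hypersurface $R_\perp=0$. Quantizing and then confining therefore gives
the same Hamiltonian as constraining and then quantizing. In higher codimension,
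the same proof applies to a point inside its normal geodesic disc, whose scalar
curvature at that point is $R_\perp$. It shows that $\hbar^2R_\perp/24\mu$ is
the curvature correction to the ground-state energy of the cross-section. Thus
$V_G$ is the CPF potential measured from the local transverse ground-state
energy, in every codimension.

\section{Conclusions and discussions}

An ordering-free section of the quantum conditions exists for a free particle on
any submanifold of any Riemannian manifold. It determines the potential
$\hbar^2(R_\Sigma-K)/8\mu$, up to a constant. This one expression contains the
flat-space potential of Ref.~\cite{lhl}, the ambient Ricci term of the CPF, and
the coupling $\hbar^2R/8\mu$ of unconstrained motion. The only obstruction to
choosing the frames independently of the constraint is $\nabla C$, and it acts
only for $2\le d\le N-2$. It is present, for example, for surfaces in the
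product of a plane with a surface of nonconstant curvature.

We close with two remarks on the scope of these results. First, orderings here
are the arrangements (\ref{three}) of three factors, and the coefficient
$E^{jk}$ is not split further. As in Ref.~\cite{lhl}, the symmetrized force law
is a quantization postulate, and the theorems state its consequences. Second,
the agreement with the CPF uses the ambient Hamiltonian that the same postulate
selects. If the bare Laplace--Beltrami operator is confined instead, the CPF
potential is lowered by $\hbar^2R_Q/8\mu$. This is an irrelevant constant
whenever $R_Q$ is constant, as it is in every homogeneous space.

\begin{thebibliography}{99}
\bibitem{dewitt} B. S. DeWitt, Rev. Mod. Phys. \textbf{29}, 377 (1957).
\bibitem{tagirov} E. A. Tagirov, arXiv:quant-ph/0101016 (2001).
\bibitem{jk} H. Jensen and H. Koppe, Ann. Phys. (N.Y.) \textbf{63}, 586 (1971).
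\bibitem{dacosta} R. C. T. da Costa, Phys. Rev. A \textbf{23}, 1982 (1981).
\bibitem{dmo} C. Destri, P. Maraner and E. Onofri, Nuovo Cimento A \textbf{107},
237 (1994); arXiv:hep-th/9210027.
\bibitem{mitchell} K. A. Mitchell, Phys. Rev. A \textbf{63}, 042112 (2001);
arXiv:quant-ph/0001059.
\bibitem{wt} J. Wachsmuth and S. Teufel, Mem. Amer. Math. Soc. \textbf{230},
no.~1083 (2014).
\bibitem{dirac} P. A. M. Dirac, \textit{Lectures on Quantum Mechanics} (Yeshiva
University, New York, 1964).
\bibitem{golovnev} A. V. Golovnev, Rep. Math. Phys. \textbf{64}, 59 (2009).
\bibitem{abe} Y. Abe and R. Nagai, arXiv:2610.31170 (2026).
\bibitem{lhl} D. K. Lian, L. D. Hu and Q. H. Liu, arXiv:1703.06388 (2017); Ann.
Phys. (Berlin) \textbf{530}, 1700415 (2018).
\bibitem{later} D. K. Lian, L. D. Hu and Q. H. Liu, arXiv:1707.08165 (2017);
Q. H. Liu, Z. Li, X. Y. Zhou, Z. Q. Yang and W. K. Du, arXiv:1905.07735 (2019);
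Z. Li, L. Q. Lai, Y. Zhong and Q. H. Liu, arXiv:2103.03408 (2021);
M. S. Shikakhwa and N. Chair, arXiv:2401.13664 (2024).
\bibitem{lee} T. D. Lee, \textit{Particle Physics and Introduction to Field
Theory} (Harwood, New York, 1981), p.~5.
\bibitem{dixon} W. G. Dixon, Proc. R. Soc. London A \textbf{314}, 499 (1970).
\bibitem{harte} A. I. Harte, Class. Quantum Grav. \textbf{25}, 205008 (2008);
arXiv:0805.4259.
\bibitem{kulkarni} R. S. Kulkarni, J. Differential Geom. \textbf{4}, 425 (1970).
\bibitem{dr} A. Derdzi\'nski and W. Roter, Tensor (N.S.) \textbf{31}, 255
(1977), Theorem 2.
\bibitem{gray} A. Gray, \textit{Tubes}, 2nd ed. (Birkh\"auser, Basel, 2004),
Chap.~9.
\end{thebibliography}
\end{document}
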